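\documentclass[acmsmall,screen,nonacm]{acmart}

\usepackage[english]{babel}
\usepackage{mathtools}
\usepackage{proof}

\newcommand{\HL}{\mathsf{HL}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\SIL}{\mathsf{SIL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\true}{\text{true}}
\newcommand{\false}{\text{false}}
\newcommand{\emp}{\textbf{emp}}
\newcommand{\err}{\textbf{err}}
\newcommand{\regr}{\mathsf{r}}
\newcommand{\SkipS}{\textnormal{(Skip$_{\subseteq}$)}}
\newcommand{\SkipR}{\textnormal{(Skip$_{\supseteq}$)}}
\newcommand{\Seq}{\textnormal{(Seq)}}
\newcommand{\proofcase}[1]{\smallskip\noindent\textbf{Case} #1\newline}
\newcommand{\proofstep}[1]{\smallskip\noindent\textbf{#1.}}

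\setcopyright{none}
\acmJournal{PACMPL}

\begin{document}

\title{Three Rules, Three Logics: The Classification of Triple-Based Program Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoare Logic (HL), Incorrectness Logic (IL) and Sufficient Incorrectness Logic (SIL) give different meanings to the same syntax of triples, and recent taxonomies have collected dozens of further meanings.
Each taxonomy combines a chosen stock of operators, so it cannot tell whether a useful logic is still missing.
We answer this question.
Take any set of triples over nondeterministic programs that is invariant under renaming of states and does not ignore the program.
We prove that if the rules for skip, consequence and sequencing are sound and complete for it, then, up to negating the assertions, it is HL, IL or SIL.
We assume no definability, no monotonicity in the program, and no rule for assignment, choice or iteration.
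If the skip and consequence rules are replaced by case analysis on a read-only variable, exactly twelve logics remain: up to negation, they are HL, IL, SIL, the two exact logics and the intersection of IL with SIL.
If divergence is observable, exactly ten logics have a consequence rule.
Finally, for heap programs, the frame rule leaves only the triples of Separation Logic, Incorrectness Separation Logic and Separation SIL.
\end{abstract}

\maketitle

\section{Introduction}
Program logics describe a command by a triple, which relates it to a precondition and a postcondition.
For a long time after \citet{hoare69}, a triple almost always expressed partial or total correctness.
This changed when \citet{ohearn20}, building on reverse Hoare logic~\citep{devries11}, showed that turning one inclusion around gives a logic for finding bugs, Incorrectness Logic (IL).
Other readings followed: Lisbon triples~\citep{moller21}, exact triples~\citep{esl23}, and triples that under-approximate in both directions~\citep{unter24}.

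\citet{sil23,sil25} arranged the main readings in a square, according to whether they over- or under-approximate the forward or the backward semantics.
Three corners were taken by Hoare Logic (HL), IL and Necessary Conditions (NC)~\citep{nc13}.
They filled the fourth with Sufficient Incorrectness Logic (SIL), a proof system for Lisbon triples, and proposed to extend the square with logics placed between the corners.
Larger taxonomies compare forty logics~\citep{cousot24} and sixteen logics~\citep{vk25}.

\subsection{Is the Taxonomy Complete?}
All these taxonomies start from a few operators, such as image, inverse image and negation, and list their combinations.
The method finds new logics, but it cannot show that the search is over.
A useful notion of triple might count states, compare two executions, or treat finite and infinite assertions differently.
It might not be definable at all.

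We therefore start from the other end.
A \emph{logic} will be an arbitrary set of triples, and we ask which logics support the rules in Figure~\ref{fig:rules}.
The rules should be sound, and they should be complete for the two constructs they govern.
For sequencing, this means that every valid triple for $\regr_1;\regr_2$ has an intermediate assertion, as in every completeness proof in the style of \citet{cook78}.

\begin{figure}[t]
\[
\infer[\mathsf{skip}]{(P,\code{skip},P)}{}
\qquad
\infer[\mathsf{cons}]{(P,\regr,Q)}{P\subseteq P' & (P',\regr,Q') & Q'\subseteq Q}
\qquad
\infer[\mathsf{seq}]{(P,\regr_1;\regr_2,Q)}{(P,\regr_1,T) & (T,\regr_2,Q)}
\]
\caption{The three rules. The \emph{reverse} consequence rule has both inclusions turned around.}
\label{fig:rules}
\end{figure}

\subsection{Why Sequencing Matters}\label{sec:why}
Many reasonable logics fail this test.
Suppose we want a triple to say that every state in $P$ has an execution ending in $Q$, and that no execution from $P$ ends elsewhere.
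This is the intersection of HL and SIL, and the three rules are sound for it.
The triple
\[
(\true,\ \ \code{x := nondet(); (x = 0)?},\ \ x=0)
\]
is valid.
An intermediate assertion must contain every state, because of HL, and must imply $x=0$, because of SIL.
So none exists.

Our main result is that almost everything fails the test.
Apart from the logic that ignores the program, exactly three logics that are invariant under renaming of states pass it: HL, SIL, and IL with negated assertions.
With the reverse consequence rule we get the negations of these three.
Thus \emph{up to negation, HL, IL and SIL are the only logics with the three rules}.
Figure~\ref{fig:list} shows them, together with the logics that appear when no consequence rule is required.

\begin{figure}[t]
\centering
\begin{tabular}{ll|ll}
Logic & $(P,R,Q)$ is valid if & Negation & $(P,R,Q)$ is valid if\\ \hline
&&&\\[-8pt]
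$\HL$ & $R(P)\subseteq Q$ & $\NC$ & $R^{-1}(Q)\subseteq P$\\
$\IL$ & $R(P)\supseteq Q$ & $\co{\IL}$ & $R(\neg P)\supseteq\neg Q$\\
$\SIL$ & $R^{-1}(Q)\supseteq P$ & $\co{\SIL}$ & $R^{-1}(\neg Q)\supseteq\neg P$\\[2pt] \hline
&&&\\[-8pt]
$\HL\cap\IL$ & $R(P)=Q$ & $\NC\cap\co{\IL}$ & $R(\neg P)=\neg Q$\\
$\NC\cap\SIL$ & $R^{-1}(Q)=P$ & $\HL\cap\co{\SIL}$ & $R^{-1}(\neg Q)=\neg P$\\
$\IL\cap\SIL$ & both conditions hold & $\co{\IL}\cap\co{\SIL}$ & both conditions hold
\end{tabular}
\caption{The twelve logics. The upper six have a consequence rule; the lower six do not.}
\label{fig:list}
\end{figure}

\subsection{Contributions}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:background} fixes the setting. Our contributions are the following.
\begin{itemize}
\item In Section~\ref{sec:main}, we classify the logics that have a consequence rule (Theorem~\ref{th:main}). We prove a version for computable programs, and we show by examples that the hypotheses are needed.
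\item In Section~\ref{sec:local}, we drop the skip and consequence rules and allow case analysis on a read-only variable. Exactly the twelve logics of Figure~\ref{fig:list} remain (Theorem~\ref{th:local}). This determines which intersections of two corners of the square are compositional.
\item In Section~\ref{sec:abnormal}, we classify the logics for programs that can diverge or fault (Theorem~\ref{th:abnormal}). For heap programs, the frame rule excludes all but the three known separation logics.
\end{itemize}
Section~\ref{sec:conclusion} concludes, and Appendix~\ref{sec:proofs} contains all proofs.

\section{Related work}\label{sec:related}
The closest works are the taxonomies of \citet{zk22}, \citet{sil23}, \citet{cousot24} and \citet{vk25}.
The last one explicitly aims to be exhaustive, and obtains its logics by bounding eight predicate transformers from above and from below.
These works classify the logics generated by given operators, whereas we quantify over all sets of triples.
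We claim no novelty for the logics in our lists, all of which are known logics or their negations.
What is new is that there are no others.

Other characterisations of Hoare Logic keep the meaning of triples fixed.
\citet{mh82} ask whether the valid triples determine the semantics of a program, and \citet{leivant26} characterises which triples are provable.
Categorical accounts~\citep{bonchi24,bonchi25} derive the rules of several logics from structure on programs.
We go from the rules to the meaning, in the spirit of the characterisation of first-order logic by \citet{lindstrom69}.
The requirement of invariance under renaming is borrowed from the theory of database queries~\citep{ch80}.

The validity conditions of SIL, IL and their intersection are the lower, upper and Egli--Milner liftings of a relation to powersets.
Liftings have been studied since \citet{barr70}, in particular in connection with distributive laws~\citep{ks18,goy21}.
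\citet{schoen23} classifies the lax liftings of the neighbourhood functor, and \citet{levy09} classifies simulation-like preorders for nondeterminism with divergence.
In that theory a lifting is required to be compatible with direct images of functions, and is usually monotone in the relation.
We assume neither, and HL is in fact antitone.
The decomposition of a relation into copying followed by merging, which we use throughout, is standard~\citep{lack04,bonchi24}.

Outcome Logic~\citep{ol23} and Hyper Hoare Logic~\citep{hhl24} use assertions on \emph{sets} of states, so they lie outside our classification.
Corollary~\ref{cor:ol} shows that such a step is needed to combine HL and SIL in one triple.

\section{Background}\label{sec:background}

\subsection{Programs and Assertions}
We fix a countably infinite set $\Sigma$ of states, such as the integer stores over a nonempty finite set of variables.
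As in \citet{sil23}, an assertion is a subset of $\Sigma$, and we write $\neg P$ for its complement.
We identify a program with the relation $R\subseteq\Sigma\times\Sigma$ between its inputs and outputs.
Every relation counts as a program, except in Section~\ref{sec:computable}.

We write $R;S$ for sequential composition, $R^{-1}$ for the converse, $R(P)$ for the image of $P$, $\id$ for the identity and $\zero$ for the empty relation.
Thus $R(P)$ and $R^{-1}(Q)$ are the forward and backward collecting semantics.
The \emph{guard} $A?$ is the identity restricted to $A$.
Functions are identified with their graphs, and $\sqcup$ is disjoint union.

\subsection{Logics}
\begin{definition}[Logic]
A \emph{logic} is any set $\Lg$ of triples $(P,R,Q)$. Its members are called \emph{valid}, and we write $P\tr{R}Q$ for them. A logic is
\begin{itemize}
\item \emph{generic} if, for every permutation $\pi$ of $\Sigma$, we have $P\tr{R}Q$ iff $\pi P\tr{\pi^{-1};R;\pi}\pi Q$;
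\item \emph{blind} if the validity of $(P,R,Q)$ does not depend on $R$;
\item \emph{compositional} if
\[
P\tr{R;S}Q\iff \exists T.\ P\tr{R}T\tr{S}Q. \tag{Seq}
\]
\end{itemize}
\end{definition}

Genericity says that the logic does not depend on the names of the states.
It holds for any validity condition written in terms of $P$, $R$ and $Q$ alone.
The rules $\mathsf{skip}$ and $\mathsf{cons}$ give rise to the condition
\[
P\tr{\id}Q\iff P\subseteq Q, \tag{Skip$_{\subseteq}$}
\]
and the reverse consequence rule gives the condition \SkipR, with $P\supseteq Q$ on the right.
Since $R=\id;R;\id$, each of them implies its consequence rule in a compositional logic.

Three symmetries act on logics.
The \emph{negation} $\co{\Lg}$ contains $(P,R,Q)$ when $(\neg P,R,\neg Q)\in\Lg$.
The \emph{converse} contains $(P,R,Q)$ when $(Q,R^{-1},P)\in\Lg$.
Both preserve genericity and compositionality, and both exchange \SkipS{} with \SkipR.
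Hence the \emph{dual} $\Lg^\dagger$, which is the negation of the converse, preserves \SkipS.
We have
\[
\co{\HL}=\NC,\qquad \HL^\dagger=\HL,\qquad \SIL^\dagger=\co{\IL}.
\]

\subsection{Proof Systems}
Conditions \Seq{} and \SkipS{} are forced by the usual format of proof systems.
Consider commands built with \code{skip}, sequencing and any other constructs, in such a way that every program is denoted by a command.
A proof system is \emph{Hoare-style} if it consists of:
\begin{itemize}
\item the rules in Figure~\ref{fig:rules}, with the consequence rule in one of its two directions;
\item any rules whose conclusion is about a command that is neither \code{skip} nor a sequence;
\item any \emph{structural} rules, which infer $(F((P_i)_i),\regr,F((Q_i)_i))$ from a family $(P_i,\regr,Q_i)_i$, where $F$ is a monotone operation on assertions. They may have a side condition on $\regr$, provided that it passes from $\regr_1;\regr_2$ to $\regr_1$ and $\regr_2$.
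\end{itemize}
The rules for disjunction, conjunction, existential quantification and framing are structural.

\begin{proposition}[Proof systems force compositionality]\label{prop:systems}
If a Hoare-style proof system proves exactly the valid triples of $\Lg$, then $\Lg$ is compositional and satisfies \SkipS{} or \SkipR, according to the direction of its consequence rule.
\end{proposition}

\section{Logics with a Consequence Rule}\label{sec:main}
In this section we state the classification, explain the steps of its proof, and examine its hypotheses.

\subsection{The Classification}
\begin{theorem}[Three rules, three logics]\label{th:main}
The generic, compositional logics that are not blind and satisfy \SkipS{} are exactly $\HL$, $\SIL$ and $\co{\IL}$.
Those that satisfy \SkipR{} are exactly $\NC$, $\co{\SIL}$ and $\IL$.
\end{theorem}

HL, IL and SIL have sound and complete proof systems for all regular commands~\citep{moller21,ohearn20,sil23}, and negation carries these systems to the other three logics.
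So, although the theorem says nothing about choice and iteration, complete rules for them come for free.

The theorem also singles out SIL.
Among the three logics that satisfy \SkipS, it is the only one in which no nonempty precondition is valid for the blocked program $\zero$.

\subsection{Structure of the Proof}
The difficulty is that the hypotheses relate the logic to one program only, the identity.
We recover its behaviour on larger and larger classes of programs, by factoring the identity through them and studying the symmetries of the intermediate assertions.
In the next three lemmas, $\Lg$ is generic, compositional and satisfies \SkipS.
We begin with reversible programs.

\begin{lemma}[Renaming]\label{lem:renaming}
If $\Lg$ is not blind, then $P\tr{\pi}Q$ iff $\pi P\subseteq Q$, for every permutation $\pi$.
\end{lemma}

Next we factor the identity through a larger state space.
The intermediate assertion may contain some of the added states, and it could even encode the precondition by its complement.
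We show that, after passing to the dual logic if necessary, it can be taken to be the precondition itself.

\begin{lemma}[Transport]\label{lem:transport}
If $\Lg$ is not blind, then $\Lg$ or $\Lg^\dagger$ has the following property:
\[
P\tr{\theta}\theta P\quad\text{for every partial injection $\theta$ and every }P\subseteq\dom\theta. \tag{Tr}
\]
\end{lemma}

At this point a single triple decides everything else.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Suppose that $\Lg$ is not blind and satisfies \textnormal{(Tr)}.
If $\Sigma\tr{\zero}\Sigma$, then $\Lg=\HL$. Otherwise, $\Lg=\SIL$.
\end{lemma}

The second case is the more delicate one.
We must exclude hybrid logics, which let finitely many states of the precondition block but not infinitely many.
To do so we use a program with infinitely many outputs.

\subsection{Computable Programs}\label{sec:computable}
A Turing-complete language with nondeterministic assignment defines only the recursively enumerable (r.e.) relations.
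The classification survives this restriction, if inputs and outputs can be renamed independently.

\begin{theorem}[Computable programs]\label{th:computable}
Let $\Sigma=\mathbb{N}$ and let $\Lg$ be a set of triples with r.e.\ programs that satisfies \SkipS, and satisfies \Seq{} for r.e.\ programs.
Suppose that $P\tr{\alpha;R;\beta}Q$ iff $\alpha P\tr{R}\beta^{-1}Q$, whenever $\alpha,\beta$ are permutations and both $R$ and $\alpha;R;\beta$ are r.e.
Then $\Lg$ is the restriction of $\HL$, $\SIL$ or $\co{\IL}$ to r.e.\ programs.
\end{theorem}

\subsection{On the Hypotheses}
Section~\ref{sec:why} shows that soundness of $\mathsf{seq}$ is not enough.
Without genericity, we can fix any permutation $\pi$ and accept $(P,R,Q)$ when $(P,\pi^{-1};R;\pi,Q)\in\HL$.
Without the skip axiom, we can fix $n\geq 1$ and accept the SIL triples with $|P|\leq n$.
On a finite state space, we can accept the HL triples whose program is a permutation.
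Less obviously, unbounded nondeterminism is also essential.

\begin{example}\label{ex:finite-branching}
Allow only programs with finitely many outputs for each input.
Call $(P,R,Q)$ valid if there is a function $f\colon P\to Q$, contained in $R$, such that every state has finitely many preimages under $f$.
This logic is generic, satisfies \SkipS, and has a sound sequencing rule.

It is also compositional.
Given such an $f$ for $R;S$, choose for each $x\in P$ a state $g(x)$ with $x\mathrel{R}g(x)\mathrel{S}f(x)$.
The function $g$ is finite-to-one, because $f$ is and $S$ is finitely branching.
For each $y\in g(P)$ choose $x_y\in P$ with $g(x_y)=y$.
Then $y\mapsto f(x_y)$ is finite-to-one, so $g(P)$ is an intermediate assertion.

This is a fourth logic.
Unlike HL and SIL, it rejects $(\Sigma,\Sigma\times\{x\},\{x\})$, and unlike $\co{\IL}$ it accepts $(\emptyset,\zero,\emptyset)$.
By Theorem~\ref{th:main}, it cannot be extended to all programs.
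\qed
\end{example}

\section{Logics Between the Corners}\label{sec:local}
Exact logics have no consequence rule, so Theorem~\ref{th:main} does not cover them.
They do share another principle with the four corners: a triple that involves a read-only variable is valid exactly when it is valid for each value of that variable.
A generic logic can be moved along a bijection to any countably infinite set of states, so we can state this principle as follows.

\begin{definition}[Locality]
A generic logic is \emph{local} if, for every nonempty countable family of triples $(P_i,R_i,Q_i)$, the triple $(\bigsqcup_iP_i,\bigsqcup_iR_i,\bigsqcup_iQ_i)$ is valid iff all members of the family are valid.
\end{definition}

\begin{theorem}[Twelve logics]\label{th:local}
The generic, local, compositional logics that are not blind are exactly the twelve logics in Figure~\ref{fig:list}.
\end{theorem}

Here nothing is assumed about \code{skip}.
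The proof shows that $P\tr{\id}Q$ must mean $P\subseteq Q$, $P\supseteq Q$ or $P=Q$.
In the last case, locality reduces the logic to its behaviour on the programs that copy one state and on those that merge several states into one.

\citet{sil23} suggested placing Exact Separation Logic~\citep{esl23} between HL and IL, the calculus of possible correctness~\citep{hoare78} between NC and SIL, the two-sided under-approximate triples of \citet{unter24} (see also~\citep{uturn25}) between IL and SIL, and Outcome Logic between HL and SIL.
The first three positions appear in Figure~\ref{fig:list}, and no other intersection of two corners does.

\begin{corollary}[Intersections]\label{cor:intersections}
Among the six intersections of two of $\HL$, $\IL$, $\NC$ and $\SIL$, the compositional ones are $\HL\cap\IL$, $\NC\cap\SIL$ and $\IL\cap\SIL$.
\end{corollary}

The fourth position cannot be reached by giving up some valid triples either.

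\begin{corollary}[No logic below both HL and SIL]\label{cor:ol}
No generic logic contained in $\HL\cap\SIL$ has a sound and complete Hoare-style proof system.
\end{corollary}

\section{Divergence, Faults and Separation}\label{sec:abnormal}
So far a program that diverges is indistinguishable from one that blocks.
We now make divergence and faults observable.

\subsection{Abnormal Outcomes}
Let $E$ be a finite set of \emph{abnormal outcomes}.
A program is now a relation $R\subseteq\Sigma\times(\Sigma\sqcup E)$, and an abnormal outcome of $R$ is also an outcome of $R;S$.
Assertions are still subsets of $\Sigma$, and the definitions in Section~\ref{sec:background} apply unchanged, except for the converse and the dual.
For a set $A\subseteq E$ of accepted outcomes, we define:

\smallskip
\begin{tabular}{lll}
$(P,R,Q)\in\HL_A$ & if & every outcome of every state in $P$ is in $Q\sqcup A$;\\
$(P,R,Q)\in\SIL_A$ & if & every state in $P$ has an outcome in $Q\sqcup A$.
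\end{tabular}
\smallskip

\noindent The logic $\co{\IL}$ is defined as before, ignoring abnormal outcomes.

\begin{theorem}[Abnormal outcomes]\label{th:abnormal}
The generic, compositional logics that are not blind and satisfy \SkipS{} are exactly $\co{\IL}$ and the logics $\HL_A$ and $\SIL_A$ for $A\subseteq E$.
Those that satisfy \SkipR{} are their negations.
\end{theorem}

\begin{example}
Let $E=\{\bot\}$, where $\bot$ stands for divergence.
The five logics with \SkipS{} are partial correctness $\HL_E$, total correctness $\HL_\emptyset$, the Lisbon triples $\SIL_\emptyset$, angelic partial correctness $\SIL_E$, and $\co{\IL}$.
With their negations, these are the ten distinct logics that \citet{vk25} obtain from the four backward transformers, the angelic strongest postcondition and the demonic strongest liberal postcondition.
So their taxonomy already contains every logic that has the three rules.
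\qed
\end{example}

\subsection{Separation Logics}
Take the heap model of \citet{sil23}, with finite heaps and countably many locations, and let $E=\{\err\}$.
In this model \code{free(x)} marks the cell at $x$ as deallocated, which is expressed by $x\not\mapsto{}$, and yields $\err$ if that cell is not allocated.
The \emph{frame rule} infers $(P*F,\regr,Q*F)$ from $(P,\regr,Q)$, if $\regr$ modifies no free variable of $F$.

\begin{corollary}[Three separation logics]\label{cor:frame}
Let $\Lg$ be a generic, compositional logic that is not blind and satisfies \SkipS{} or \SkipR.
If the frame rule is sound in $\Lg$ for the two commands \code{false?} and \code{free(x)}, then $\Lg$ is $\HL_\emptyset$, $\IL$ or $\SIL_\emptyset$.
\end{corollary}

These are the fault-avoiding triples of Separation Logic~\citep{sl01}, the triples for normal termination of Incorrectness Separation Logic~\citep{isl20}, and the triples of Separation SIL.
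Soundness of the frame rule for allocation depends on the memory model, and is treated in those papers.

\section{Conclusion and Future Work}\label{sec:conclusion}
We have shown that the rules for skip, consequence and sequencing determine the meaning of a triple up to a finite choice.
For generic, compositional logics that are not blind, the picture is the following.
\begin{description}
\item[With a consequence rule:] there are six logics, namely HL, IL, SIL and their negations.
\item[With case analysis instead:] there are twelve, the new ones being $\HL\cap\IL$, $\NC\cap\SIL$, $\IL\cap\SIL$ and their negations.
\item[With a consequence rule and divergence:] there are ten, all of them already known.
\item[With a consequence rule, faults and framing:] there are at most three.
\end{description}
A new logic of triples must therefore use richer assertions, refer to more of the program than its input--output relation, or give up one of these principles.

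\subsection{Future Work}
Our results concern Boolean assertions on single states.
It would be interesting to classify logics with quantitative assertions, or with assertions on sets of states, and to treat probabilistic programs.
Example~\ref{ex:finite-branching} also leaves open the classification for finitely branching programs.

\appendix

\section{Proofs}\label{sec:proofs}
We write $\Lg(R)$ for the relation $\{(P,Q)\mid P\tr{R}Q\}$, so that \Seq{} reads $\Lg(R;S)=\Lg(R);\Lg(S)$.
A \emph{space} is a countably infinite set, and a \emph{moiety} of a space is an infinite subset with infinite complement.
A permutation \emph{preserves} a set if it maps the set onto itself.

\subsection{Proofs of Section~\ref{sec:background}}

\begin{proof}[Proof of Proposition~\ref{prop:systems}]
Valid and provable triples coincide, so validity is closed under all the rules.
This gives the right-to-left implications in \Seq{} and in the skip condition.
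For the converse implications we use induction on derivations.

A derivation for \code{skip} uses only the axiom, consequence and structural rules.
These preserve $P\subseteq Q$ (or $P\supseteq Q$, for the reverse rule), because each $F$ is monotone.

For $\regr_1;\regr_2$ we show that there is a $T$ with $(P,\regr_1,T)$ and $(T,\regr_2,Q)$ provable.
If the last rule is $\mathsf{seq}$, this is immediate.
If it is a consequence rule, we keep the $T$ given by induction.
If it is structural, induction gives assertions $T_i$, and applying the same rule to $\regr_1$ and to $\regr_2$ shows that $F((T_i)_i)$ works.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}
We start with two general facts.

\begin{lemma}\label{lem:stabiliser}
Let $W,P\subseteq X$ with $\emptyset\neq P\neq X$. If every transposition that preserves $W$ also preserves $P$, then $W=P$ or $W=\neg P$.
\end{lemma}
\begin{proof}
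For $a\in P$ and $b\notin P$, the transposition $(a\,b)$ does not preserve $P$.
So exactly one of $a,b$ is in $W$. As this holds for all such pairs, the claim follows.
\end{proof}

\begin{lemma}\label{lem:blind}
If $\Lg$ is compositional and $\Lg(\pi)=\Lg(\id)$ for all permutations $\pi$, then $\Lg$ is blind.
\end{lemma}
\begin{proof}
Let $j\colon\Sigma\to\Sigma$ be an injection onto a moiety, and let $\pi$ exchange this moiety with its complement.
Then $j;j^{-1}=\id$ and $j;\pi;j^{-1}=\zero$, so $\Lg(\zero)=\Lg(\id)$.
For every $R$ we get $\Lg(R)=\Lg(\id);\Lg(R)=\Lg(\zero);\Lg(R)=\Lg(\zero)$.
\end{proof}

In the rest of this subsection, $\Lg$ is generic, compositional and satisfies \SkipS.
We use its consequence rule without mention.

\begin{proof}[Proof of Lemma~\ref{lem:renaming}]
Since $\pi;\pi^{-1}=\id$, for each $P$ there is a $T$ with $P\tr{\pi}T\tr{\pi^{-1}}P$.
If $P\tr{\pi}Q$, then $T\tr{\id}Q$, so $T\subseteq Q$.
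Hence $T$ is unique, and writing $\varphi_\pi(P)=T$ we have $P\tr{\pi}Q$ iff $\varphi_\pi(P)\subseteq Q$.
The map $\varphi_\pi$ is monotone, $\varphi_{\id}$ is the identity, and $\varphi_{\rho\circ\pi}=\varphi_\rho\circ\varphi_\pi$.
So $\varphi_\pi$ is an automorphism of $(\wp(\Sigma),\subseteq)$, and is the direct image along a permutation $f_\pi$.
The map $\pi\mapsto f_\pi$ is a group homomorphism, and genericity gives $f_{\rho\pi\rho^{-1}}=\rho f_\pi\rho^{-1}$.

Let $\tau=(a\,b)$.
Then $f_\tau$ commutes with every transposition of $\Sigma\setminus\{a,b\}$, so it fixes that set pointwise.
Thus $f_\tau$ is $\id$ or $\tau$, and by conjugation the same alternative holds for all transpositions.

If $f_\tau=\id$, then $\tau f_\pi\tau=f_{\tau\pi\tau}=f_\pi$ for all $\tau$ and $\pi$.
So $f_\pi=\id$, and $\Lg$ is blind by Lemma~\ref{lem:blind}.
If $f_\tau=\tau$, then $f_\pi\tau f_\pi^{-1}=f_{\pi\tau\pi^{-1}}=\pi\tau\pi^{-1}$ for all $\tau$, so $f_\pi=\pi$.
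\end{proof}

From now on $\Lg$ is not blind. By Lemma~\ref{lem:renaming} and \Seq, for all permutations $\alpha,\beta$ we have
\[
P\tr{\alpha;R;\beta}Q\iff \alpha P\tr{R}\beta^{-1}Q. \tag{Ren}
\]
We can therefore define validity for a relation between any two spaces, by identifying each of them with $\Sigma$.
The choice of identifications does not matter, and \Seq, \SkipS{} and (Ren) still hold.

Given spaces $X$ and $B$, let $j\colon X\to X\sqcup B$ be the inclusion. We call $B$ the \emph{padding}.
A \emph{witness} for $P\subseteq X$ is a set $S\sqcup T$, with $S\subseteq X$ and $T\subseteq B$, such that
\[
P\tr{j}S\sqcup T\tr{j^{-1}}P .
\]
Every $P$ has a witness, because $j;j^{-1}=\id$.
By (Ren), if $S\sqcup T$ is a witness for $P$ and $\alpha\colon X\to Y$ is a bijection, then $\alpha S\sqcup T$ is a witness for $\alpha P$.

\begin{lemma}\label{lem:witness}
Let $S\sqcup T$ be a witness for $P$.
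If $\emptyset\neq P\neq X$, then $S=P$ or $S=\neg P$.
If $P$ is a moiety, then $S=P$.
\end{lemma}
\begin{proof}
If a transposition $\tau$ of $X$ preserves $S$, then $P\tr{j}S\sqcup T\tr{j^{-1}}\tau P$.
So $P\subseteq\tau P$, which means that $\tau$ preserves $P$.
Lemma~\ref{lem:stabiliser} gives the first claim.

Suppose that $P$ is a moiety and $S=\neg P$, and take a moiety $P'\supsetneq P$.
Some permutation maps $P$ onto $P'$, so $\neg P'\sqcup T$ is a witness for $P'$.
Then $P'\tr{j}\neg P'\sqcup T\subseteq\neg P\sqcup T\tr{j^{-1}}P$, which gives $P'\subseteq P$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $\theta$ be a partial injection from $X$ to $Y$, and let $T\subseteq B$ with $B\setminus T$ infinite.
Then $\theta=j;\pi;j^{-1}$ for a bijection $\pi\colon X\sqcup B\to Y\sqcup B$ that extends $\theta$ and fixes $T$ pointwise.
Consequently, if $P\subseteq\dom\theta$, and $P\sqcup T$ and $\theta P\sqcup T$ are witnesses for $P$ and $\theta P$, then $P\tr{\theta}\theta P$.
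\end{lemma}
\begin{proof}
Choose subsets $C_1,C_2$ of $B\setminus T$, each with infinite complement in $B\setminus T$, of the same cardinalities as $X\setminus\dom\theta$ and $Y\setminus\im\theta$ respectively.
Let $\pi$ agree with $\theta$ on $\dom\theta$ and with the identity on $T$.
Let it map $X\setminus\dom\theta$ onto $C_1$, $C_2$ onto $Y\setminus\im\theta$, and $B\setminus(T\cup C_2)$ onto $B\setminus(T\cup C_1)$.
The last claim follows from $P\tr{j}P\sqcup T\tr{\pi}\theta P\sqcup T\tr{j^{-1}}\theta P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
By Lemma~\ref{lem:witness}, a moiety $M$ has a witness $M\sqcup T_0$.
In $\Lg^\dagger$, the set $\neg M\sqcup(B\setminus T_0)$ is then a witness for $\neg M$.
One of $T_0$ and $B\setminus T_0$ is infinite, so after replacing $\Lg$ by $\Lg^\dagger$ if necessary, we may assume that $B\setminus T_0$ is infinite.
We prove (Tr) in four steps. Throughout, $\theta$ is a partial injection and $P\subseteq\dom\theta$.

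\proofstep{Moieties}
The set $M\sqcup T_0$ is a witness for $M$, for every moiety $M$ of every space.
By Lemma~\ref{lem:factor}, (Tr) holds whenever $P$ and $\theta P$ are both moieties.
In particular, taking $\theta=j$ and $\theta=j^{-1}$, we get $M\tr{j}M\tr{j^{-1}}M$ for every moiety $M$ of $X$.

\proofstep{Nonempty finite sets}
Let $S\sqcup T$ be a witness for a nonempty finite set $P$.
If $S=\neg P$, then $S$ contains a moiety $M$, and $M\tr{j}M\subseteq S\sqcup T\tr{j^{-1}}P$ gives $M\subseteq P$, which is impossible.
So $S=P$.

We can also assume that $B\setminus T$ is infinite.
Otherwise $W=P\sqcup T$ is a moiety of $X\sqcup B$.
By the first step, $W\tr{j'}W\tr{j'^{-1}}W$ for the inclusion $j'\colon X\sqcup B\to X\sqcup B\sqcup B'$, where $B'$ is another space.
So $W$ is also a witness for $P$ with padding $B\sqcup B'$, in which $T$ has infinite complement.

Since $\theta P$ has the same finite cardinality as $P$, the set $\theta P\sqcup T$ is a witness for $\theta P$.
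Lemma~\ref{lem:factor} gives (Tr) for $P$.
In particular $\{x\}\tr{j}\{x\}$ for every $x\in X$, and composing with $j^{-1}$ we obtain
\begin{equation}\label{eq:faithful}
W\tr{j^{-1}}Q\quad\text{implies}\quad W\cap X\subseteq Q .
\end{equation}

\proofstep{The empty set}
By~\eqref{eq:faithful}, a witness for $\emptyset$ has the form $\emptyset\sqcup T$.
As in the previous step we can assume that $B\setminus T$ is infinite, and Lemma~\ref{lem:factor} applies.

\proofstep{Infinite sets}
By Lemma~\ref{lem:factor} with $T=\emptyset$, it suffices to show $P\tr{j}P\tr{j^{-1}}P$ for every infinite $P\subseteq X$.
As a subset of $X\sqcup B$, the set $P$ is a moiety, and it is contained in the domain of the guard $j^{-1};j$.
By the first step there is a $W\subseteq X$ with $P\tr{j^{-1}}W\tr{j}P$.
Then $P\subseteq W$ by~\eqref{eq:faithful}, so $P\tr{j}P$.

If $P=X$, then $W\subseteq P$ also gives $P\tr{j^{-1}}P$.
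Otherwise take a witness $S\sqcup T$ for $P$.
We have $S\subseteq P$ by~\eqref{eq:faithful}, hence $S=P$ by Lemma~\ref{lem:witness}, and $P\subseteq S\sqcup T\tr{j^{-1}}P$.
\end{proof}

Assume now that $\Lg$ satisfies (Tr), and therefore~\eqref{eq:faithful}.
Call a subset $P$ of a space $X$ \emph{erasable} if $P\tr{\zero}Y$, where $Y$ is the whole target space.
By (Ren), this depends only on the cardinalities of $P$ and $\neg P$.
Subsets of erasable sets are erasable.
The equation $R;\zero=\zero$ has two consequences.
If $P\tr{R}Q$ and $Q$ is erasable, then so is $P$.
If $P$ is erasable, then $P\tr{R}Y$ for every relation $R$ from $X$ to $Y$.

\begin{lemma}\label{lem:absorb}
Let $Q\subseteq X$ be infinite, and let $W$ be erasable as a subset of the space $Q\sqcup B$.
Then $W\tr{j^{-1}}Q$, where $W$ is now regarded as a subset of $X\sqcup B$.
\end{lemma}
\begin{proof}
Let $\theta\colon Q\sqcup B\to X\sqcup B$ and $\iota\colon Q\to X$ be the inclusions, and let $R$ be the partial identity from $Q\sqcup B$ onto $Q$.
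Then $\theta;j^{-1}=R;\iota$.
We have $W\tr{R}Q$ because $W$ is erasable, and $Q\tr{\iota}Q$ by (Tr).
So there is a $W'$ with $W\tr{\theta}W'\tr{j^{-1}}Q$.
By~\eqref{eq:faithful}, $W'\subseteq Q\sqcup B$, so (Tr) gives $W'\tr{\theta^{-1}}W'$.
Since $\theta;\theta^{-1}=\id$, we get $W\subseteq W'$, and hence $W\tr{j^{-1}}Q$.
\end{proof}

For spaces $X,Y$, let $\delta$ relate each $x\in X$ to all pairs $(x,y)\in X\times Y$, and let $\mu\colon X\times Y\to Y$ be the projection.
Every relation $R\subseteq X\times Y$ factors as
\begin{equation}\label{eq:normal}
R=\delta;R?;\mu .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
We treat the two cases separately.

\proofcase{$\Sigma$ is erasable}
Lemma~\ref{lem:absorb} gives $(X\setminus\{x\})\sqcup B\tr{j^{-1}}X\setminus\{x\}$ for every $x\in X$.
So if $P\tr{j}W$ and $x\notin W$, then $P\tr{\id}X\setminus\{x\}$, that is, $x\notin P$.
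In other words, $P\tr{j}W$ implies $P\subseteq W$.
Together with~\eqref{eq:faithful} and the factorisation in Lemma~\ref{lem:factor}, this shows that for every partial injection $\theta$,
\begin{equation}\label{eq:inj}
P\tr{\theta}Q\quad\text{implies}\quad\theta(P)\subseteq Q .
\end{equation}

\emph{$\HL\subseteq\Lg$.}
Fix a moiety $M$ and an injection $\iota$ of $\Sigma$ onto $M$.
From $\Sigma\tr{\zero}\Sigma\tr{\iota}M$ we get $\Sigma\tr{\zero}M$.
Suppose $R(P)\subseteq Q$, and let $\theta$ be a partial injection with domain $\neg Q$ and image inside $\neg M$.
Then $P?;R;\theta=\zero$, so there are $W,W'$ with
\[
\Sigma\tr{P?}W\tr{R}W'\tr{\theta}M .
\]
By~\eqref{eq:inj}, $P\subseteq W$ and $\theta(W')\subseteq M$.
The latter forces $W'\subseteq Q$, so $P\tr{R}Q$.

\emph{$\Lg\subseteq\HL$.}
Suppose $P\tr{R}Q$, $x\in P$, $x\mathrel{R}y$ and $y\notin Q$.
By the previous inclusion, $\{x\}\tr{\{x\}?}P\tr{R}Q\tr{\{y\}?}\emptyset$.
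The composite program is the partial injection $\{(x,y)\}$, and this contradicts~\eqref{eq:inj}.

\proofcase{$\Sigma$ is not erasable}
No infinite set is erasable: it contains a moiety $M$, and $\Sigma\tr{\iota}M$ for an injection $\iota$ onto $M$.

\emph{No singleton is erasable.}
Fix $y_0\in Y$ and let $p$ be the partial injection $(x,y_0)\mapsto x$.
If we identify $X$ with $X\times\{y_0\}$, then $p$ is $j^{-1}$ for the padding $B=X\times(Y\setminus\{y_0\})$.
Since $\delta;p=\id$, there is a $T$ with $\{x\}\tr{\delta}T\tr{p}\{x\}$.
Suppose that $\{x\}$ is erasable. Then $T$ is erasable, hence finite.
So some permutation $g$ of $X\times Y$ preserves every row $\{x'\}\times Y$ and moves $T$ into $B$.
Since $\delta;g=\delta$, we have $\{x\}\tr{\delta}gT$ by (Ren).
The set $gT$ has the same finite cardinality as $T$, so Lemma~\ref{lem:absorb} gives $gT\tr{p}X\setminus\{x\}$.
Thus $\{x\}\tr{\id}X\setminus\{x\}$, which is false.

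\emph{$\Lg\subseteq\SIL$.}
Suppose $P\tr{R}Q$, $x\in P$ and $R(\{x\})\cap Q=\emptyset$.
By (Tr), $\{x\}\tr{\{x\}?}\{x\}\tr{R}Q\tr{Q?}Q$.
The composite program is $\zero$, so $\{x\}$ is erasable, a contradiction.

\emph{$\SIL\subseteq\Lg$.}
We prove four facts.
\begin{enumerate}
\item For every function $f\colon P\to Y$ we have $P\tr{\delta}\{(x,f(x))\mid x\in P\}$.
Indeed, take $T$ with $P\tr{\delta}T\tr{p}P$.
Since $\Lg\subseteq\SIL$, we have $T\subseteq P\times\{y_0\}$, so $P\tr{\delta}P\times\{y_0\}$.
Now apply (Ren) with a permutation that preserves the rows and sends $(x,y_0)$ to $(x,f(x))$ for $x\in P$.
\item Let $X=Y$ and $\Delta_P=\{(x,x)\mid x\in P\}$. Then $\Delta_P\tr{\mu}P$.
Indeed, the injection $s\colon x\mapsto(x,x)$ satisfies $s;\mu=\id$, so $P\tr{s}T\tr{\mu}P$ for some $T$.
Since $\Lg\subseteq\SIL$, we have $\Delta_P\subseteq T$.
\item If $K$ is a reflexive relation on a space, then $P\tr{K}P$.
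Indeed, $P\tr{\delta}\Delta_P\tr{K?}\Delta_P\tr{\mu}P$ by (1), (Tr) and (2), and we conclude by~\eqref{eq:normal}.
\item For all $Q\subseteq Y$ we have $X\times Q\tr{\mu}Q$.
Indeed, $\mu;\mu^{-1}$ is reflexive, so (3) gives a $T$ with $X\times Q\tr{\mu}T\tr{\mu^{-1}}X\times Q$.
Since $\Lg\subseteq\SIL$, we have $T\subseteq Q$.
\end{enumerate}
Finally, suppose $P\subseteq R^{-1}(Q)$, and choose a function $f\colon P\to Q$ whose graph $G$ is contained in $R$.
Then $P\tr{\delta}G\tr{R?}G\tr{\mu}Q$ by (1), (Tr) and (4).
So $P\tr{R}Q$ by~\eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:transport} and~\ref{lem:dichotomy}, one of $\Lg$ and $\Lg^\dagger$ is $\HL$ or $\SIL$.
So $\Lg$ is $\HL$, $\SIL$ or $\SIL^\dagger=\co{\IL}$.

Conversely, HL and SIL are generic, are not blind, satisfy \SkipS{} and have a sound sequencing rule.
A valid triple $(P,R;S,Q)$ has the intermediate assertion $R(P)$ in HL, and $S^{-1}(Q)$ in SIL.
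The same properties hold for $\co{\IL}$ by duality.
The three logics differ on $\zero$: HL accepts every triple, SIL those with $P=\emptyset$, and $\co{\IL}$ those with $Q=\Sigma$.
The statement for \SkipR{} follows by negation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:computable}]
By hypothesis, validity extends unambiguously to every relation between spaces that is isomorphic to an r.e.\ one, and (Ren) holds.
Condition \Seq{} holds for each pair of relations that become r.e.\ after renaming the three spaces involved.
This includes every composable pair of partial injections, because such a pair is a disjoint union of paths of finitely many shapes and so has a decidable copy.
The dual logic satisfies the same hypotheses.
The proofs of Lemmas~\ref{lem:witness}, \ref{lem:factor}, \ref{lem:transport} and~\ref{lem:absorb}, and of~\eqref{eq:inj}, compose only partial injections, so they apply unchanged.

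By~\eqref{eq:normal} and \Seq, it suffices to show that $\Lg$ agrees with HL or with SIL on $\delta$, on $\mu$ and on guards.
We go through the proof of Lemma~\ref{lem:dichotomy}.

In the first case, the argument for $\HL\subseteq\Lg$ is needed for guards, where only partial injections occur, and for the triples $(P,\delta,P\times Y)$ and $(X\times Q,\mu,Q)$.
For these we rename so that $P$ or $Q$ is decidable, and choose $M$ decidable and $\theta$ computable.
The argument for $\Lg\subseteq\HL$ composes $R$ only with singleton guards.

In the second case, the argument about singletons composes only $\delta$ with $p$, and partial injections.
The argument for $\Lg\subseteq\SIL$ is needed for partial injections, for $\delta$ with $Q=(X\setminus\{x\})\times Y$, and for $\mu$ with $Q=Y\setminus\{y\}$; both these sets are decidable.
This also covers $\mu^{-1}$, which is isomorphic to $\delta$.
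Facts (1), (2) and (4) compose only the decidable relations $\delta$, $p$, $s$, $\mu$, $\mu^{-1}$ and $K?$, where (3) is used for $K=\mu;\mu^{-1}$ only.
Together with (Tr), they give $\SIL\subseteq\Lg$ on $\delta$, $\mu$ and guards.
\end{proof}

\subsection{Proofs of Section~\ref{sec:local}}
We identify sets with their characteristic functions.

\begin{proof}[Proof of Theorem~\ref{th:local}]
The twelve logics are generic and local, and none is blind.
The upper six are compositional by Theorem~\ref{th:main}, and the exact ones trivially.
For $\IL\cap\SIL$, sequencing is sound, and a valid triple $(P,R;S,Q)$ has the intermediate assertion $R(P)\cap S^{-1}(Q)$.
Negation gives the remaining cases.
The logics are distinct, since they differ on $\id$ or on $\zero$.

Conversely, let $\Lg$ be generic, local, compositional and not blind.

\proofstep{The identity}
Let $I_0\subseteq\{0,1\}^2$ consist of the pairs $(u,v)$ such that the triple for $\id$ with constant assertions $u$ and $v$ is valid.
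A triple $(P,\id,Q)$ is valid iff the union of infinitely many copies of it is valid.
This union splits into such constant triples, one for each value of $(P(x),Q(x))$.
Hence $P\tr{\id}Q$ iff $(P(x),Q(x))\in I_0$ for all $x$, and \Seq{} gives $I_0;I_0=I_0$.
An idempotent relation on $\{0,1\}$ is a product of two subsets, or one of $\leq$, $\geq$ and $=$.

Suppose that $I_0$ is a product. Then $\Lg(\id)$ is a product of two families of assertions, so $\Lg(R)=\Lg(\id);\Lg(R);\Lg(\id)$ is either empty or equal to $\Lg(\id)$.
If $\Lg(\id)$ is empty, so is every $\Lg(R)$.
If not, $\Lg(\pi)$ is nonempty for each permutation $\pi$, because $\pi;\pi^{-1}=\id$, and Lemma~\ref{lem:blind} applies.
Either way $\Lg$ is blind, which we excluded.
The cases $\leq$ and $\geq$ are covered by Theorem~\ref{th:main}.
So from now on $\Lg(\id)$ is equality.

\proofstep{Permutations}
Each $\Lg(\pi)$ is an invertible relation, hence a bijection $\varphi_\pi$ of $\wp(\Sigma)$, and $\pi\mapsto\varphi_\pi$ is a homomorphism.
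Let $\tau=(a\,b)$, and split $\Sigma\setminus\{a,b\}$ into two infinite sets $Z_1,Z_2$.
By locality, $\varphi_\tau(P)$ agrees with $P$ on $Z_i$, and its values outside $Z_i$ do not depend on $P\cap Z_i$, for $i=1,2$.
So $\varphi_\tau$ applies a permutation $s$ of $\{0,1\}^2$ to $(P(a),P(b))$ and changes nothing else.
By genericity, $s$ is the same for all $a,b$ and commutes with the exchange of coordinates.
Therefore $s(u,v)$ is one of
\[
(u,v),\qquad (v,u),\qquad (\neg u,\neg v),\qquad(\neg v,\neg u).
\]
We exclude the last two by evaluating $(a\,c)=(a\,b)(b\,c)(a\,b)$ at $\emptyset$.
In both cases the left side gives $\{a,c\}$, while the right side gives $\{b,c\}$ and $\emptyset$ respectively.

If $s(u,v)=(u,v)$, put $\psi_\pi=\varphi_\pi$. Then $\tau\psi_\pi\tau=\varphi_{\tau\pi\tau}=\psi_\pi$ for every transposition $\tau$.
If $s(u,v)=(v,u)$, put $\psi_\pi=\pi^{-1}\circ\varphi_\pi$, and note that $\varphi_\pi\tau\varphi_\pi^{-1}=\varphi_{\pi\tau\pi^{-1}}=\pi\tau\pi^{-1}$.
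In both cases $\psi_\pi$ is a bijection that commutes with all transpositions.
By Lemma~\ref{lem:stabiliser}, it sends every proper nonempty subset to itself or to its complement.
Apply this to $\pi\sqcup\id$ and $P\sqcup M$, where $M$ is a moiety.
By locality the image is $\psi_\pi(P)\sqcup M$, which is not the complement of $P\sqcup M$.
So $\psi_\pi(P)=P$ for all $P$.
In the first case $\Lg$ is blind by Lemma~\ref{lem:blind}.
Hence $\varphi_\pi(P)=\pi P$, so (Ren) holds and validity is defined for relations between any two spaces.

\proofstep{Finite sets of states}
For a relation $R$ between arbitrary countable sets, possibly finite or empty, we let $P\tr{R}Q$ mean $P\sqcup\emptyset\tr{R\sqcup\id_\Sigma}Q\sqcup\emptyset$.
By locality this agrees with the old definition on spaces.
The extended logic is still local, and bijections act in it by direct image.
It also satisfies \Seq, because an intermediate assertion cannot meet the added copy of $\Sigma$: any given state of that copy lies in a moiety of it, which locality lets us split off as an identity.

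\proofstep{Gates}
Let $\mathbf 1$ be a one-point set.
For a countable set $I$, let $\delta_I=\mathbf 1\times I$ and $\mu_I=I\times\mathbf 1$, and put $\varepsilon=\delta_\emptyset$ and $\eta=\mu_\emptyset$.
Every program on $\Sigma$ factors through its set of edges, as a disjoint union of gates $\delta_I$ followed by a disjoint union of gates $\mu_I$.
So it suffices to show that $\Lg$ agrees with one of the listed logics on gates.
Let
\[
D=\{u\mid u\tr{\varepsilon}\emptyset\},\qquad U=\{v\mid\emptyset\tr{\eta}v\}.
\]
Since $\eta;\varepsilon=\id_\emptyset$, the sets $D$ and $U$ meet.
The lower half of Figure~\ref{fig:list} is closed under negation and converse.
So we may assume that $0\in D\cap U$, and that either $D=\{0,1\}$ or $D=U=\{0\}$.
For $T\subseteq I$, let $p_T$ be the partial identity from $I$ onto $T$.
It is a disjoint union of identities and gates $\varepsilon$, and $\delta_I;p_T=\delta_T$.

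\proofcase{$D=\{0,1\}$}
We have $W\tr{p_{\{i\}}}v$ iff $v=W(i)$.
Since $\delta_I;p_{\{i\}}=\id$, the gate $\delta_I$ relates $u$ to the constant $u$ and to nothing else.
If $U=\{0,1\}$, the converse argument shows that $\mu_2$ accepts only constant inputs.
This is impossible, since $\mu_2;\varepsilon=\varepsilon\sqcup\varepsilon$ accepts $(0,1)$.
So $U=\{0\}$.

For $I\neq\emptyset$, the equation $\delta_I;\mu_I=\id$ shows that $\mu_I$ relates the constant $u$ to $u$ only.
From $(\eta\sqcup\id);\mu_2=\id$ we see that $\mu_2$ relates $(0,1)$ to $1$ only.
For $W$ not constant we have $\mu_I=(\mu_{\neg W}\sqcup\mu_W);\mu_2$, so $\mu_I$ relates $W$ to $1$ only.
Thus $\delta_I$ copies its input and $\mu_I$ computes the disjunction, and $\Lg=\HL\cap\IL$.

\proofcase{$D=U=\{0\}$}
Since $\delta_I;p_\emptyset=\varepsilon$, we have $u\tr{\delta_I}\emptyset$ iff $u=0$.
Since $\eta;\delta_I$ is a disjoint union of gates $\eta$ (the identity of $\emptyset$ if $I=\emptyset$), the triple $0\tr{\delta_I}W$ forces $W=\emptyset$.
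For $T\neq\emptyset$ we have $W\tr{p_T}T$ iff $W=T$, so
\begin{equation}\label{eq:restrict}
1\tr{\delta_I}T\iff 1\tr{\delta_T}T .
\end{equation}
In particular $1\tr{\delta_I}\{i\}$ for each $i\in I$.
The converses of all these facts hold for $\mu_I$.

For $I\neq\emptyset$, the full relation $\mu_I;\delta_I$ on $I$ factors through $I\times I$, as a union of gates $\delta_I$ followed by a union of gates $\mu_I$.
Taking the diagonal as intermediate assertion, we get $I\tr{\mu_I;\delta_I}I$.
So $I\tr{\mu_I}u\tr{\delta_I}I$ for some $u$, and $u$ must be $1$.
By~\eqref{eq:restrict}, $\delta_I$ relates $0$ exactly to $\emptyset$, and $1$ exactly to the nonempty sets.
The converse holds for $\mu_I$, so $\Lg=\IL\cap\SIL$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intersections}]
Theorem~\ref{th:local} covers the three listed logics.
Section~\ref{sec:why} shows that $\HL\cap\SIL$ is not compositional, and $\NC\cap\IL$ is its converse.
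The logic $\HL\cap\NC$ is generic, local and not blind.
It accepts $(P,\id,Q)$ only for $P=Q$, and accepts every triple for $\zero$.
No logic in Figure~\ref{fig:list} does both.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ol}]
By Proposition~\ref{prop:systems}, such a logic is compositional and satisfies \SkipS{} or \SkipR.
In the second case it accepts $(\Sigma,\id,\emptyset)$, which is not in HL.
In the first case, by Theorem~\ref{th:main}, it is blind, $\HL$, $\co{\IL}$ or $\SIL$.
The first three accept $(\Sigma,\zero,\Sigma)$, which is not in SIL.
The last accepts $(\Sigma,\Sigma\times\Sigma,\{x\})$, which is not in HL.
\end{proof}

\subsection{Proofs of Section~\ref{sec:abnormal}}

\begin{proof}[Proof of Theorem~\ref{th:abnormal}]
The listed logics are distinct, generic and not blind, they satisfy \SkipS, and sequencing is sound for them.
A valid triple $(P,R;S,Q)$ has the intermediate assertion $R(P)\cap\Sigma$ in $\HL_A$, and $S^{-1}(Q\sqcup A)$ in $\SIL_A$.
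For $\co{\IL}$, note that discarding abnormal outcomes commutes with composition.

Conversely, let $\Lg$ satisfy the hypotheses, and call a program \emph{normal} if it has no abnormal outcome.
If $\Lg$ were blind on normal programs, then $\Lg(R)=\Lg(\id);\Lg(R)=\Lg(\zero);\Lg(R)=\Lg(\zero)$ for every $R$.
So, by Theorem~\ref{th:main}, $\Lg$ is $\HL$, $\SIL$ or $\co{\IL}$ on normal programs, and (Ren) holds for all programs.

For $e\in E$, let $k_e$ be the program from $X\sqcup B$ to $X$ that is the identity on $X$ and gives the outcome $e$ on $B$.
Every program is a normal program followed by one program of the form $k_e$ for each $e\in E$.
So it suffices to determine $\Lg(k)$ for $k=k_e$.
We use the following equations, where $R$ is normal:
\[
\text{(K1)}\ \ j;k=\id,\qquad
\text{(K2)}\ \ (\id\sqcup(B\times B));k=k,\qquad
\text{(K3)}\ \ (R\sqcup\id);k=k;R .
\]

Suppose first that $\Lg$ is HL or SIL on normal programs.
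By (K1), $P\sqcup\emptyset\tr{k}Q$ iff $P\subseteq Q$.
Hence $P\sqcup T\tr{k}Q$ always implies $P\subseteq Q$.
The assertions reached from $P\sqcup T$ along $\id\sqcup(B\times B)$ are the same for all $T\neq\emptyset$.
So by (K2), for $T\neq\emptyset$, we have $P\sqcup T\tr{k}Q$ iff $P\sqcup B\tr{k}Q$.
If no triple of this form is valid, $\Lg(k)$ is as prescribed for $e\notin A$.
Otherwise $\emptyset\sqcup B\tr{k}X$.
We show that then $Q\sqcup B\tr{k}Q$ for all $Q$, so that $\Lg(k)$ is as prescribed for $e\in A$.

\proofcase{$\HL$}
We have $\emptyset\sqcup B\tr{k}X\tr{\zero}\emptyset$.
By (K3), $\emptyset\sqcup B\tr{\zero\sqcup\id}W\tr{k}\emptyset$ for some $W$, which must contain $B$.
So $\emptyset\sqcup B\tr{k}\emptyset$.
For $R=(\neg Q)?$ we now have $Q\sqcup B\tr{R\sqcup\id}\emptyset\sqcup B\tr{k}\emptyset$.
By (K3), $Q\sqcup B\tr{k}W'\tr{R}\emptyset$ for some $W'$, and this forces $W'\subseteq Q$.

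\proofcase{$\SIL$}
Let $k_1$ go from $(X\sqcup B')\sqcup B$ to $X\sqcup B'$, and $k_2$ from $X\sqcup B'$ to $X$, both of the form $k_e$.
Then $k_1;k_2$ is also of the form $k_e$, with padding $B'\sqcup B$, so $B'\sqcup B\tr{k_1;k_2}X$.
Hence $B'\sqcup B\tr{k_1}X\sqcup B'$.
By (Ren) and consequence, $\{x\}\sqcup B\tr{k}X$ for every $x\in X$.
For $R=Q\times\{x\}$ we now have $Q\sqcup B\tr{R\sqcup\id}\{x\}\sqcup B\tr{k}X$.
By (K3), $Q\sqcup B\tr{k}W'\tr{R}X$ for some $W'$, and this forces $W'\subseteq Q$.

\proofcase{$\co{\IL}$}
Here $P\tr{j}W$ iff $P\sqcup B\subseteq W$.
So (K1) gives $P\sqcup T\tr{k}Q$ whenever $P\subseteq Q$.
We show that no other triple for $k$ is valid, which means that $\Lg$ ignores $e$.
Otherwise $\{x\}\sqcup\emptyset\tr{k}X\setminus\{x\}$ for some $x$.
For $R=\{x\}\times X$ we have $X\setminus\{x\}\tr{R}\emptyset$.
By (K3), $\{x\}\sqcup\emptyset\tr{R\sqcup\id}W\tr{k}\emptyset$ for some $W$.
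No state of $X$ is reachable along $R\sqcup\id$ from outside $\{x\}$, so $X\subseteq W$ and $X\sqcup\emptyset\tr{k}\emptyset$.
Then $X\sqcup\emptyset\tr{\zero\sqcup\id}X\sqcup\emptyset\tr{k}\emptyset$, and (K3) gives $W'\tr{\zero}\emptyset$ for some $W'$.
No such triple is valid in $\co{\IL}$.

\smallskip
The statement for \SkipR{} follows by negation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frame}]
Theorem~\ref{th:abnormal} leaves ten logics.
For seven of them, the table gives a valid triple that becomes invalid when the indicated frame is added.
\[
\begin{array}{l|l|l}
\text{Logics}&\text{Valid triple}&\text{Frame}\\ \hline
&&\\[-9pt]
\HL_E,\ \SIL_E & (\emp,\ \code{free(x)},\ \false) & x\mapsto -\\
\co{\IL},\ \co{\SIL_\emptyset},\ \co{\SIL_E} & (\true,\ \code{false?},\ \true) & \false\\
\co{\HL_\emptyset} & (\true,\ \code{free(x)},\ \true) & \false\\
\co{\HL_E} & (\false,\ \code{free(x)},\ \emp) & x\not\mapsto{}
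\end{array}
\]
In the first row, \code{free(x)} faults on the empty heap but terminates normally on $x\mapsto-$.
In the second and third rows, negating the assertions of the framed triple gives $(\true,\regr,\true)$.
For $\regr=\code{false?}$ this is in none of $\IL$, $\SIL_\emptyset$ and $\SIL_E$, and for $\regr=\code{free(x)}$ it is not in $\HL_\emptyset$.
In the last row the logic is NC: no execution of \code{free(x)} ends in the empty heap, but some execution ends in $x\not\mapsto{}$.
The remaining logics are $\HL_\emptyset$, $\IL$ and $\SIL_\emptyset$.
\end{proof}

\end{document}
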